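\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\1{\mathbf 1}
\def\E{{\mathbf E}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\epsilon}
\def\p{\partial}
\def\h{\hbar}
\def\aa{{\mathbf a}}
\def\f{{\mathbf f}}
\def\t{{\mathbf t}}
\def\uu{{\mathbf u}}
\def\vv{{\mathbf v}}
\def\lan{\langle}
\def\ran{\rangle}
\def\Res{\operatorname{Res}}
\def\str{\operatorname{str}}
\def\rk{\operatorname{rk}}
\def\pr{\operatorname{pr}}
\def\square{\Box}

\title[Quantum Adams-RR for orbifolds]
{Quantum Adams-Riemann-Roch \\ for orbifolds and for all \\ multiplicative classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

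\begin{abstract}
We express twisted permutation-equivariant K-theoretic GW-invariants of a smooth Deligne--Mumford stack with projective coarse space through the untwisted ones, in all genera. The twisting can be by any invertible multiplicative characteristic class, with no small parameter. For the level structures of Ruan--Zhang the answer is the Abel sum of a quantized Jacobi theta function. This extends Givental's quantum Adams-RR theorem, which concerns manifolds and formal twistings. Our formula is an exact equality, and it contains a term which has to be added to that theorem already when the target is a point. The proof takes place entirely in K-theory.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $E$ over a target space $X$ produces index bundles $E_{g,n,d}$ over the moduli spaces of stable maps. In cohomology, the effect of their characteristic classes on GW-invariants was computed by Coates and Givental \cite{CoGi}, and for orbifolds by Tseng \cite{Ts}. These theorems cover all genera and all invertible multiplicative classes.

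In K-theory the picture has been less complete. Tonita \cite{ToN} treated genus $0$. Givental \cite{GiXI} found the all-genus formula, the quantum Adams-RR theorem, and derived it from his adelic description \cite{GiIX} of permutation-equivariant invariants. Huq-Kuruvilla \cite{HK} added twistings supported at the nodes. These results have two restrictions.

The first is that $X$ is a manifold. For orbifolds there is the genus-$0$ Hirzebruch-RR theorem of Tonita--Tseng \cite{ToTs}, and the all-genus wall-crossing of Zhang--Zhou \cite{ZZ}, which changes the stability condition but keeps the twisting. We know of no all-genus formula that removes the twisting.

The second is that the twisting class is a formal exponential, close to $1$. This leaves out the determinant of $E_{g,n,d}$, that is, the level structures of Ruan--Zhang \cite{RZ}. In genus $0$ these have been reached by writing the determinant as a ratio of two Euler classes \cite{GiY, Yan}.

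We remove both restrictions. Theorem 1 is the quantum Adams-RR formula for orbifolds. Theorem 2 extends it to every invertible multiplicative class, and Corollary 1 spells it out for level structures. Theorem 1 also fixes the scalar factor left open in \cite{GiXI}, and supplies a term missing there (see Section 6). We work with projective targets and algebraic bundles, and do not consider twistings by kappa-classes or nodal classes.

The proof is direct, of the kind asked for in \cite{GiXI}. By Atiyah's formula, $\Psi^k(E_{g,n,d})$ is the trace of a cyclic permutation on the cohomology of $E^{\boxtimes k}$ over the $k$th fiber power of the universal curve. The moduli space with $k$ more marked points maps to this fiber power. Thus an Adams operation is a cycle of $k$ new marked points, up to a correction caused by the cotangent lines, and the correction is the operator we are after. The comparison is modeled on the ancestor--descendant correspondence (see \cite{CoGi, Tang}). For a manifold and $E=\O$, our Propositions 1 and 2 amount to the single-cycle forms of the string and dilaton equations recently proved by Amini, Chou, Herr and Lee \cite{ACHL}. We need them for all bundles and with twisted markings, and prove them from scratch.

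\section{Twistings}

Let $X$ be a connected smooth proper Deligne--Mumford stack over $\CC$ with projective coarse space. Denote by $X_{g,n,d}$ the stack of twisted stable maps \cite{AV, AGV}, and by $\pi:\C\to X_{g,n,d}$ its universal curve. The markings $\Sigma_1,\dots,\Sigma_n\subset\C$ are gerbes, with no sections chosen. We call $(g,n,d)$ {\em stable} if $d\neq 0$ or $2g-2+n>0$; otherwise $X_{g,n,d}$ is empty. The virtual structure sheaf $\O^{vir}$ (see \cite{Lee}) is an $S_n$-equivariant class in the Grothendieck group $G_0$ of coherent sheaves.

For $E\in K^0(X)$ we use the same letter for its pull-back to $\C$, and put $E_{g,n,d}:=\pi_*E$. By \cite{Kr, AGOT}, the stack $X_{g,n,d}$ and its quotients by groups of permutations have the resolution property. So $E_{g,n,d}$ is an equivariant virtual vector bundle.

Let $IX=\bigsqcup_m I_mX$ be the inertia stack, where $I_mX$ parameterizes points of $X$ with an automorphism of order $m$. Let $\iota$ be the involution inverting the automorphism. Denote by $K_\a\subset K^0(IX)\otimes\CC$ the part on which the automorphism acts by $e^{2\pi i\a}$. Inputs of the correlators are taken from the ring
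\[ \K_+:=\bigoplus_{\a\in\QQ}K_\a\, q^\a ,\qquad \Psi^k(\phi\, q^\a):=\Psi^k(\phi)\,q^{k\a}.\]
They are evaluated as follows. The isotropy group of a marking $\Sigma_i$ of order $m$ is identified with $\mu_m$ by its action on the tangent line, which gives a map $\Sigma_i\to I_mX$. Let $\ell_i$ be the conormal line bundle of $\Sigma_i$. If $\phi\in K_{a/m}$ is supported on $I_mX$, then $\phi\otimes\ell_i^{a}$ descends from $\Sigma_i$ to $X_{g,n,d}$. This is the value $t(x_i)$ of $t=\phi\,q^{a/m}$; it is zero where $\Sigma_i$ has another order. Thus $q$ stands for the usual cotangent line $L_i=\ell_i^m$. We write $\1$ for the structure sheaf of the untwisted sector $X\subset IX$.

The inputs with integer exponents are those of \cite{ZZ}. Fractional exponents are needed since the operators below produce them.\footnote{They are familiar from Tate K-theory of orbifolds. We also recall inputs from $K^0(IX)$ in unpublished work of M. Zhang on toric stacks, and claim no novelty for this definition.}

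Take $h\in S_n$, an input $t_\gamma$ for each cycle $\gamma$ of $h$, and an $h$-equivariant class $\Theta$ on $X_{g,n,d}$. Put
\[ \lan \t;\Theta\ran:=\str_h H^*\Big(X_{g,n,d};\ \O^{vir}\otimes\Theta\otimes\bigotimes_\gamma\bigotimes_{i\in\gamma}t_\gamma(x_i)\Big).\]
This is defined first for inputs represented by bundles. It is additive in each $t_\gamma$ by rule (T1) below, and we extend it by linearity.

Let $\Lambda$ be a complete Noetherian local $\CC$-algebra with maximal ideal $\Lambda_+$. Tensor products with $\Lambda$ are completed. Fix a twisting datum $\E=\{E^{(k)}\}_{k\neq0}$ in $K^0(X)\otimes\Lambda_+$ and inputs $\t=(\t_1,\t_2,\dots)$ in $\K_+\otimes\Lambda_+$, both tending to $0$ as the index grows in absolute value. Define
\[ \Theta^{\E}:=e^{\sum_{k\neq0}\Psi^k(E^{(k)}_{g,n,d})/k},\qquad
\F_g^{\E}(\t):=\sum_{n,d}\frac{Q^d}{n!}\sum_{h\in S_n}\lan\t;\Theta^{\E}\ran ,\]
where cycles of length $r$ carry the input $\t_r$. The total potential is
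\[ \D^{\E}:=\exp\Big(\sum_{r>0}\sum_{g\geq 0}\h^{r(g-1)}R_r(\F_g^{\E})/r\Big),\]
where $R_r$ is the substitution $Q^d\mapsto Q^{rd}$, $\t_s\mapsto\t_{rs}$, $E^{(k)}\mapsto E^{(rk)}$. We drop the superscript when $\E=0$. Identities for $\D^{\E}$ are understood as identities for the coefficients of its logarithm.

Our correlators and Adams operations are $\Lambda$-linear. If $\Lambda$ is a $\lambda$-algebra, the conventions of \cite{GiIX, GiXI} are recovered by applying $\Psi^r$ to the scalar coefficients of $\t_r$, and $\Psi^k$ to those of $E^{(k)}$.

\section{A digression}

We will compute traces by three standard rules.

(T1) Suppose that a sheaf has a finite invariant filtration, and $h$ permutes the summands of a decomposition of the associated graded sheaf. Then only the fixed summands contribute to $\str_h$.

(T2) Place a graded bundle $W$ at each point of a cycle. Let $h$ act by the cyclic permutation, followed at one of the points by an automorphism $u$ of $W$ of finite order. By (T1), the result is the correlator with the input $\str_uW=\sum_\zeta\zeta\,W_\zeta$, where $W_\zeta$ are the (graded) eigenbundles of $u$.

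(T3) If $V$ is a complex of vector bundles, possibly equivariant, and $u$ permutes the factors of $V^{\otimes k}$ cyclically, then $\str_uV^{\otimes k}=\Psi^k(V)$ \cite{At}.

\medskip

{\tt Lemma 1.} {\em For a line bundle $L$ on a proper Deligne--Mumford stack $\M$, some $(1-L^N)^p$ with $N,p>0$ annihilates $G_0(\M)$.}

\medskip

{\tt Proof.} Choose $N$ so that $L^N$ descends to the coarse space. Then $L^N$ is generically trivial on each integral closed substack. By the localization sequence, $1-L^N$ lowers the dimension of supports. \qed

\medskip

Call a multilinear form on $\K_+$ {\em continuous} if, for some $N$ and $p$, it vanishes as soon as one argument is divisible by $(1-q^N)^p$. Correlators are continuous, by Lemma 1 applied to $\bigotimes_{i\in\gamma}L_i$ on $[X_{g,n,d}/\lan h\ran]$. Call an input {\em polynomial} if all its exponents are non-negative. Since $q$ is invertible in $\CC[q]/(1-q^N)^p$, {\em a continuous form vanishing on polynomial inputs is zero.}

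Lemma 1 also shows what a multiplicative class should be on such stacks. Let $f$ be a collection of power series $f_\zeta\in\CC[[x-\zeta]]$ with non-zero constant terms, one for each root of unity $\zeta$. Then $f(L)$ is a well-defined invertible operator on $G_0(\M)\otimes\CC$. For a virtual bundle $V=\sum\pm L_i$ we put $f(V)=\prod f(L_i)^{\pm1}$, and use the splitting principle in general. We call $f$ an {\em invertible multiplicative class}. Any rational function without zeroes or poles at roots of unity is an example. For instance, $f=x$ gives $\det V$.

\section{Formulations}

Let $\K$ be obtained from $\K_+$ by inverting all $1-q^N$. Then $\K=\K_+\oplus\K_-$, where $\K_-$ consists of the functions which have no pole at $q=0$ and vanish at $q=\infty$. Write $[\ \cdot\ ]_\pm$ for the projections. Put $\bar f(q):=\iota^*f(q^{-1})$ and
\[ \Omega(f,g):=-[\Res_{q=0}+\Res_{q=\infty}]\ \chi(IX;\bar f g)\,\frac{dq}{q}.\]
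Fractional powers of $q$ do not survive here, since $\chi(IX;K_\a)=0$ for $\a\notin\ZZ$. The form $\Omega$ is anti-symmetric, and $\K_\pm$ are isotropic.

For $E\in K^0(X)$, let $E_\a\in K_\a$ be the components of $E|_{IX}$. Set
\[ \Gamma(E):=\frac{\sum_{0\leq\a<1}E_\a\,q^\a}{1-q},\qquad
\square_r:=e^{\textstyle\sum_{k\neq0}\Psi^k(\Gamma(E^{(rk)}))/k}.\]
For a manifold $\Gamma(E)=E/(1-q)$, and $\square_r$ is the operator of \cite{GiXI}. All $\Psi^k(\Gamma(E))$ are bounded at $q=0$ and $q=\infty$, so that multiplication by them, and by $\square_r$, preserves $\K_-$. From $\iota^*E_\a=E_{-\a}$ and $(E_\a)^*=(E^*)_{-\a}$ we find
\begin{equation}\label{sym}
\Gamma(E)+\overline{\Gamma(E)}=E_0,\qquad \Psi^{-1}(\Gamma(E))+\Gamma(E^*)=E_0^* .
\end{equation}
Hence $\square_r$ carries $\Omega$ to the twisted form
\[ \Omega_r^{\E}(f,g):=\Omega(\square_rf,\square_rg)=\Omega(f,\Delta_r\,g),\qquad
\Delta_r:=e^{\sum_{k\neq0}\Psi^k(E_0^{(rk)})/k},\]
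for which $\K_\pm$ are isotropic too.

Let $\vv=(1-q)\1$ be the dilaton vector, and $\uu_r=\vv+\t_r$. Put
\[ \t'_r:=[\square_r\uu_r]_+-\vv,\qquad W_r:=\tfrac12\,\Omega\big([\square_r\uu_r]_+,\square_r\uu_r\big).\]
The quantized operator acts by
\[ (\widehat{\square}\,\G)(\t):=e^{\sum_{r>0}W_r/r\h^r}\,\G(\t').\]
This is the usual formula \cite[Proposition 5.3]{GiQ} for operators preserving $\K_-$, and we take it as the definition.

One more ingredient is needed. On $X_{0,3,0}$, let $h$ transpose the first two markings, give them the input $\t_2$, and give the third one the input $\1$. Put
\[ \sigma^{\E}(\t_2):=\tfrac12\lan\t_2,\1;\Theta^{\E}\ran,\qquad
\lan\D^{\E}\ran:=\D^{\E}\,e^{\sum_{r>0}R_r(\sigma^{\E})/r\h^r}.\]
For a manifold, $\sigma^{\E}=\frac12\chi(X;\Psi^2(\t_2(1))\,\Delta_1)$.

\medskip

{\tt Theorem 1} (Orbifold quantum Adams-RR). {\em Let $c$ be the value of $\F_1(\t')$ at $\t=0$, $Q=0$. Then
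\begin{align*}
\F_0^{\E}(\t)+\sigma^{\E}(\t_2)&=\F_0(\t')+\sigma(\t_2')+W_1,\\
\F_1^{\E}(\t)&=\F_1(\t')-c,\\
\F_g^{\E}(\t)&=\F_g(\t')\qquad\text{for } g\geq2 .
\end{align*}
Consequently $\lan\D^{\E}\ran=e^{-\sum_{r>0}R_r(c)/r}\ \widehat{\square}\,\lan\D\ran$.}

\medskip

The last formula follows from the first three, because $R_r$ turns $\square_s$ into $\square_{rs}$.

Now let $f$ be an invertible multiplicative class and $E\in K^0(X)$. Define $\F_g^{f,E}$ and $\sigma^{f,E}$ as before, with $\Theta=f(E_{g,n,d})$. Say that complex numbers $c_k$, $k\neq0$, with $\limsup|c_k|^{1/|k|}\leq1$ form an {\em Abel expansion} of $f$ if, for
\[ \phi_\ep(x):=\sum_{k\neq0}\ep^{|k|}c_k\,x^k/k ,\]
each Taylor coefficient of $e^{\phi_\ep}$ at each root of unity tends to that of $f$ as $\ep\uparrow1$.

\medskip

{\tt Theorem 2.} {\em (i) Every invertible multiplicative class has an Abel expansion, even one with $c_k=0$ for $k<0$.

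(ii) Given an Abel expansion of $f$, put $E^{(k)}=\ep^{|k|}c_kE$. On the right-hand sides of the three formulas of Theorem 1, every Taylor coefficient in $Q$ and $\t$ is then a power series in $\ep$ converging for $|\ep|<1$. As $\ep\uparrow1$, the right-hand sides tend coefficientwise to $\F_0^{f,E}+\sigma^{f,E}$ for $g=0$, and to $\F_g^{f,E}$ for $g>0$.}

\medskip

Thus a single operator $\widehat{\square}$ serves all $g,n,d$, and each coefficient of the series in $\ep$ is a finite combination of untwisted invariants. Products of several twistings are obtained by adding the sequences $E^{(k)}$, with the same proof. In the total potential, $R_r$ replaces $\phi_\ep(x)$ with $\sum_{y^r=x}\phi_\ep(y)$, and so replaces $f$ with its norm $\prod_{y^r=x}f(y)$.

\section{Eulerian twistings and level structures}

Let $\lambda$ be a complex number which is not a root of unity. For $|\lambda|\leq1$, the equivariant Euler class $f=1-\lambda x^{-1}$ has the Abel expansion $c_k=\lambda^{-k}$ for $k<0$, $c_k=0$ for $k>0$. Its inverse has the opposite one. So the theories of the super-bundle and of the bundle space over an orbifold are covered, at numerical values of the equivariant parameter.

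The theory of level $l\in\ZZ$ is the twisting by $\det(E_{g,n,d})^{-l}$ \cite{RZ}. Take $|\lambda|=1$. Following the idea of \cite{GiY}, consider $c_k=l\lambda^k$ for all $k\neq0$. Then
\[ e^{\phi_\ep(x)}=\left(\frac{1-\ep\lambda^{-1}x^{-1}}{1-\ep\lambda x}\right)^{l}\longrightarrow(-\lambda x)^{-l}.\]
The limit class differs from $\det^{-l}$ by the factor $(-\lambda)^{-l\rk E_{g,n,d}}$. By Riemann--Roch for twisted curves \cite{AGV},
\[ \rk E_{g,n,d}=(1-g)\rk E+\int_dc_1(E)-\sum_i\operatorname{age}_{\Sigma_i}(E),\]
so this factor is a rescaling of $\h$, $Q$, and the sectors of the inputs.

\medskip

{\tt Corollary 1.} {\em Up to this rescaling, the potentials of level $l$ are, in all genera, the values at $\ep=1$ of the formulas of Theorem 1 with $E^{(k)}=l\,\ep^{|k|}\lambda^kE$. Each coefficient of these formulas is a rational function of $\ep$, regular at $\ep=1$. Near $q=0$ the operator has the expansion
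\[ \square_r=\prod_y\prod_{b\geq0}\Big[(1-\ep^r\lambda^ry\,q^b)(1-\ep^r\lambda^{-r}y^{-1}q^{b+1})\Big]^{-l},\]
where $y$ runs over the K-theoretic Chern roots of $\sum_{0\leq\a<1}E_\a q^\a$.}

\medskip

At $\ep=1$ the product over $b$ is a power of Jacobi's theta function of $\lambda^ry$. The corollary follows from Theorem 2 by summing geometric series. Rationality holds because, by Lemma 1, $e^{\phi_\ep}(L)$ is computed in a finite-dimensional algebra in which the eigenvalues of $L$ are roots of unity.

\medskip

{\tt Remark.} For $l\neq0$ no expansion $\sum c_kx^k/k$ of this class converges uniformly on the unit circle. Indeed, its sum would be a continuous logarithm of $(-\lambda x)^{-l}$.

\section{Genus 0}

Let $\L^{\E}$ be the range of the J-function, described as the graph of a differential. It consists of the sequences $\f=(\f_1,\f_2,\dots)$ of $Q$-series with values in $\K\otimes\Lambda$ such that $[\f_r]_+=\vv+\t_r$ for some input $\t$, and $\Omega_r^{\E}(\f_r,\delta)$ is the derivative of $R_r(\F_0^{\E})$ in $\t_r$ along $\delta$, for all $r$ and all $\delta\in\K_+$.

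\medskip

{\tt Corollary 2.} {\em $\square\,\L^{\E}=\L$, where $(\square\,\f)_r=\square_r\f_r$.}

\medskip

Indeed, put $u=\square_r\uu_r$ and $w=\square_r\delta$. From $\Omega(u,w)=0$ we get $dW_r(\delta)=\Omega([u]_+,[w]_-)$. Since $[\square_r\f_r]_+=[u]_+$,
\[ \Omega_r^{\E}(\f_r,\delta)=\Omega(\square_r\f_r,[w]_+)+dW_r(\delta).\]
Compare this with the derivative in $\t_r$ of $R_r$ applied to the first formula of Theorem 1. The terms $\sigma$ drop out, and the maps $\delta\mapsto[w]_+$ and $\t\mapsto\t'$ are invertible. So the conditions $\f\in\L^{\E}$ and $\square\,\f\in\L$ are equivalent.

\section{An example}

The term $\sigma$ is absent from \cite[Theorem 1]{GiXI}. It does not affect the range of the J-function, but it cannot be omitted from the potentials.

Let $X=pt$, $E^{(1)}=\tau$, and all other $E^{(k)}=0$. Then $\F_0^{\E}=e^\tau\F_0$. Take $\t_2=z$ constant and all other $\t_r=0$, so that $\t'_1=\tau$ and $\t_2'=z$. We compare the terms linear in $z$. There are none in $\F_0^{\E}$, as $\overline{\M}_{0,2}$ is empty, and none in $W_1$. But a transposition has trace $1$ on $H^*(\overline{\M}_{0,2+j};\O)=\CC$. Thus $\F_0(\t')$ contains $\frac z2\sum_{j\geq1}\tau^j/j!=\frac z2(e^\tau-1)$. This is exactly $\sigma^{\E}-\sigma$.

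\section{Forgetting a cycle}

In this section and the next, $(g,n,d)$ is stable, $B=X_{g,n,d}$, and $k>0$. Let $\C_k\subset X_{g,n+k,d}$ be the open and closed substack where the last $k$ markings, called {\em new}, are untwisted. We use the following standard facts on forgetting such markings (see \cite[\S9]{AV}, \cite[\S8]{AGV}).

(a) The map $\C_k\to\C_{k-1}$ is the universal curve. In particular $\C_1=\C$, and $\C_k$ is flat and proper over $B$. On $\C_1$ we have $L_{n+1}=\omega$, where $\omega:=\omega_{\C/B}(\sum\Sigma_i)$. The residue trivializes $\omega|_{\Sigma_i}$.

(b) The universal curve over $\C_k$ is contracted onto the pull-back of $\C$ by a map $\nu$ with $R\nu_*\O=\O$. This map commutes with the maps to $X$ and identifies the old marking gerbes. For $k=1$, in a chart of $\C\times_B\C$ near $\Sigma_i\times_B\Sigma_i$, let $w'$ and $w$ be the equations of $\Sigma_i$ in the base and in the fiber. There $\nu$ is the blow-up of $w=w'=0$, and the $i$th marking has the equation $w/w'=0$.

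(c) By (b), the bundles $E_{g,n+k,d}$ and the relative obstruction theory on $\C_k$ are pulled back from $B$. Hence $\O^{vir}$ on $\C_k$ is the flat pull-back of $\O^{vir}$ on $B$, as in \cite{Lee}. These identifications are canonical, and so $S_n\times S_k$-equivariant.

Let $\rho_s:\C_k\to\C$ forget all new markings but the $s$th, and let $\rho=(\rho_1,\dots,\rho_k):\C_k\to\C^k$ be the map to the fiber power over $B$. Let $\hat h$ be the product of $h\in S_n$ and the cyclic permutation of the new markings. Fix an $h$-equivariant class $\Theta$ on $B$. Denote by $\lan\t,e;\Theta\ran_k$ the correlator for $\hat h$, where the new cycle carries an input $e$ from the untwisted sector and $\Theta$ is pulled back from $B$. For a bundle $F$ on $\C$, denote by $\lan\t,F;\Theta\ran'_k$ the same supertrace with $\bigotimes_s\rho_s^*F$ in place of the new inputs. The two agree when $F=e$ is a bundle from $X$. Finally, for $A\in\K$ put
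\[ \partial_r(A)\lan\t;\Theta\ran:=\sum_{|\gamma|=r}\lan\dots,[A\,t_\gamma]_+,\dots;\Theta\ran .\]

{\tt Proposition 1.} {\em Let $E$ be a vector bundle on $X$, and let $F=E$ or $F=E\otimes\omega$. Then
\[ \lan\t;\Theta\,\Psi^k(\pi_*F)\ran=\lan\t,F;\Theta\ran'_k+\sum_{rj=k}r\ \partial_r\big(\Psi^j(\Gamma(E))\big)\lan\t;\Theta\ran .\]}

We first compare the cotangent lines. The contraction $\nu$ maps $\ell_i$ to the conormal bundle of the $i$th marking over $\C_k$. The zero locus of this map descends to an $S_k$-invariant effective Cartier divisor $D_i=D_i^{(k)}$ on $\C_k$, and the new conormal bundle is $\ell_i\otimes\O(D_i)$. By (b), $D_i^{(1)}=\Sigma_i$. Apply this to the universal curve $\C_k\to\C_{k-1}$, whose old markings we call $\Sigma_i'$. We obtain
\[ D_i^{(k)}=D_i^{(k-1)}+\Sigma_i' ,\qquad \rho_s^*\Sigma_i\ \leq\ D_i^{(k)}\ \leq\ \sum_{s'}\rho_{s'}^*\Sigma_i .\]
The left inequality is clear for $s=1$, and holds for all $s$ by symmetry. The right one follows by induction from $\Sigma_i'\leq\rho_k^*\Sigma_i$.

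For $\aa=(a_1,\dots,a_n)$ with $a_i\geq0$, write $\aa D=\sum a_iD_i$. Inside the sheaf of functions on $\C^k$ with poles along the divisors $\pr_s^*\Sigma_i$, consider
\[ I_{\aa}:=\sum_{(b_{is})}\O\Big(\sum_{i,s}b_{is}\pr_s^*\Sigma_i\Big),\qquad b_{is}\geq0,\quad\sum_sb_{is}\leq a_i .\]
Put $G_0^{\circ}:=\O_\C$, and $G^{\circ}_{(i,b)}:=\O(b\Sigma_i)|_{\Sigma_i}=\ell_i^{-b}$ for $b\geq1$. These sheaves are flat over $B$.

\medskip

{\tt Lemma 2.} {\em $R\rho_*\O(\aa D)=I_{\aa}$, equivariantly for $\hat h$ if $\aa$ is $h$-invariant.}

\medskip

{\tt Proof.} We use induction on $k$, the case $k=0$ being trivial. The map $\rho$ is the contraction $\nu:\C_k\to\C_{k-1}\times_B\C$, followed by the map $\rho$ for $k-1$ on the first factor. So $R\rho_*\O=\O$. By the inequalities above, $\rho_*\O(\aa D)$ is a sheaf of functions with poles along the $\pr_s^*\Sigma_i$, and it contains $I_{\aa}$. This inclusion is equivariant. It remains to prove that it is onto, and that the higher direct images vanish.

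Filter $\O(\aa D)=\O(\aa D^{(k-1)}+\sum a_i\Sigma_i')$ by the orders of poles along the disjoint divisors $\Sigma_i'$. The conormal bundle of $\Sigma_i'$ is $\ell_i\otimes\O(D_i^{(k-1)})$. Therefore $R\nu_*$ takes the graded pieces to
\[ \O(\aa D^{(k-1)})\boxtimes\O_\C\quad\text{and}\quad\O(\aa D^{(k-1)}-bD_i^{(k-1)})\boxtimes G^{\circ}_{(i,b)},\ \ 1\leq b\leq a_i .\]
By induction and flat base change these have no higher direct images on $\C^k$. Their direct images are $I'_{\aa}\boxtimes\O_\C$ and $I'_{\aa-be_i}\boxtimes G^{\circ}_{(i,b)}$, where $I'$ refers to $k-1$ points and $e_i$ is the $i$th unit vector.

The first of these lies in $I_{\aa}$. For the others, consider the subsheaf $I'_{\aa-be_i}\boxtimes\O(b\Sigma_i)\subset I_{\aa}$. Since $\rho_k^*\Sigma_i\leq D_i^{(k-1)}+\Sigma_i'$, it lies in the corresponding term of the filtration. Near $\Sigma_i'$ this inequality is an equality, by the definition of $D_i^{(k-1)}$. So the subsheaf maps onto the graded piece. \qed

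\medskip

{\tt Proof of Proposition 1.} All terms are continuous in the inputs. For the last one, note that $[At]_+=At$ is highly divisible by $1-q^N$ when $t$ is, for $N$ a multiple of $k$. So we may assume that each $t_\gamma=\phi\,q^{a/m}$, where $\phi$ is a bundle on $I_mX$ and $a\geq0$. Put $a_i=a$ for $i\in\gamma$.

The product of the old inputs on $\C_k$ is the pull-back of their product on $B$, tensored with $\O(\aa D)$. By (c), Lemma 2 and the projection formula, $\lan\t,F;\Theta\ran'_k$ is obtained by inserting into $\lan\t;\Theta\ran$ the $\hat h$-equivariant complex $R\pi^k_*(F^{\boxtimes k}\otimes I_{\aa})$, where $\pi^k:\C^k\to B$.

Filter $I_{\aa}$ by the total order of the pole. The associated graded sheaf is the direct sum of the sheaves $G^{\circ}_{\b_1}\boxtimes\dots\boxtimes G^{\circ}_{\b_k}$. Here each $\b_s$ is $0$ or a pair $(i,b)$, and the $b$'s attached to a given $i$ add up to at most $a_i$. By K\"unneth, such a summand pushes forward to $\bigotimes_sR\pi_*(F\otimes G^{\circ}_{\b_s})$. Since $\omega|_{\Sigma_i}$ is trivial,
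\[ \pi_*(F\otimes G^{\circ}_{(i,b)})=\varepsilon_b(x_i),\qquad \varepsilon_b:=E_{-b/m}\,q^{-b/m}.\]

By (T1), we need only the sequences $\b$ fixed by $\hat h$. One of them is $\b=0$, which contributes $\Psi^k(\pi_*F)$ by (T3). The others have the form $\b_s=(h^{s-1}(i),b)$, where $i$ lies in a cycle $\gamma$ whose length $r$ divides $k$. Each marking of $\gamma$ then occurs $j=k/r$ times, so that $jb\leq a$, and there are $r$ choices of $i$. The map $\hat h$ permutes the $r$ groups of factors $\varepsilon_b^{\otimes j}$ cyclically, and $\hat h^r$ permutes the factors of each group cyclically. By (T2) and (T3), the effect is to multiply $t_\gamma$ by $\Psi^j(\varepsilon_b)$.

On $I_mX$, the expansion of $\Gamma(E)$ at $q=\infty$ is $-\sum_{b\geq1}\varepsilon_b$. For a function with no pole at $q=0$, the projection $[\ \cdot\ ]_+$ keeps the non-negative powers of this expansion. Hence
\[ \sum_{1\leq b\leq a/j}\Psi^j(\varepsilon_b)\,t_\gamma=-\big[\Psi^j(\Gamma(E))\,t_\gamma\big]_+ .\qquad\qed\]

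\section{The dilaton vector}

The next identity will let us pass to negative Adams operations.

\medskip

{\tt Proposition 2.} {\em For a vector bundle $E$ on $X$,
\[ \lan\t;\Theta\,\Psi^k\big(\pi_*(E-E\otimes\omega)\big)\ran=\sum_{rj=k}\lan\t,(1-q)\Psi^j(E);\Theta\ran_r .\]}

{\tt Proof.} Subtract the two cases of Proposition 1. The left-hand side becomes $\lan\t,E;\Theta\ran_k-\lan\t,E\otimes\omega;\Theta\ran'_k$. So we must show that
\begin{equation}\label{dil}
\lan\t,qE;\Theta\ran_k-\lan\t,E\otimes\omega;\Theta\ran'_k=\sum_{rj=k,\ j>1}\lan\t,(1-q)\Psi^j(E);\Theta\ran_r .
\end{equation}

For a set $S$ of at least two new markings, let $Z_S\subset\C_k$ be the divisor where a contracted rational tail carries exactly the markings of $S$. The node of such a tail is untwisted. These divisors have normal crossings relative to $B$, and $Z_S$ meets $Z_T$ only if $S$ and $T$ are nested or disjoint. The usual comparison of cotangent lines reads $L_{n+s}=\rho_s^*\omega\otimes\O(\sum_{S\ni s}Z_S)$. Put
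\[ M_j:=\bigotimes_s\rho_s^*\omega\otimes\O\Big(\sum_{|S|>j}|S|\,Z_S\Big).\]
Then $M_1=\bigotimes_sL_{n+s}$ and $M_k=\bigotimes_s\rho_s^*\omega$. Thus the left-hand side of (\ref{dil}) is the sum of the contributions of $M_{j-1}/M_j$ for $j=2,\dots,k$.

We have $M_{j-1}=M_j(j\sum_{|S|=j}Z_S)$. Filter it by the total order of the pole. The summands of the associated graded sheaf of $M_{j-1}/M_j$ are indexed by non-empty families of disjoint $j$-element sets $S$, with pole orders $1\leq b_S\leq j$. An $\hat h$-invariant family is a translation-invariant partition of $\ZZ/k\ZZ$. It exists only if $k=rj$, and then consists of the cosets of the subgroup of order $j$. Invariance also forces all $b_S$ to have one value $b$.

The corresponding summand is $M_j(b\sum Z_S)$ restricted to
\[ Z=\bigcap Z_S\cong\C_r\times(\overline{\M}_{0,j+1})^r .\]
Let $L_S$ and $H_S$ be the cotangent lines at the node of the tail $S$, on $\C_r$ and on the tail respectively. Then $\O(Z_S)|_Z=(L_S\otimes H_S)^{-1}$. A divisor $Z_T$ with $|T|>j$ meets $Z$ only if $T$ is a union of cosets, and then cuts out the corresponding divisor of $\C_r$. The comparison formula on $\C_r$ therefore gives $M_j|_Z=\bigotimes_SL_S^j$. The old inputs restrict to the old inputs on $\C_r$. By K\"unneth, (T2) and (T3), our summand contributes the correlator on $\C_r$ with the new input
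\[ \chi_b\,q^{j-b}\,\Psi^j(E),\qquad\chi_b:=\str_uH^*(\overline{\M}_{0,j+1};H^{-b}),\]
where $u$ permutes the $j$ markings of the tail cyclically.

By Kapranov \cite{Kap}, $H$ is the pull-back of $\O(1)$ under an equivariant birational morphism onto $\PP(U)=\PP^{j-2}$, where $U=\CC^j/\CC$. So for $1\leq b\leq j$ the only non-zero cohomology groups are $\det U$ for $b=j-1$ and $U\otimes\det U$ for $b=j$, both in degree $j-2$. On $U$, the cycle $u$ has trace $-1$ and determinant $(-1)^{j-1}$. Hence $\chi_{j-1}=-1$ and $\chi_j=1$. The inputs add up to $(1-q)\Psi^j(E)$, which proves (\ref{dil}). \qed

\section{Proof of Theorem 1}

We may work modulo a power of $\Lambda_+$. So it suffices to treat the case where finitely many $E^{(k)}$ are non-zero, and they are combinations of vector bundles with independent formal variables as coefficients. We include among these variables a coefficient $s_0$ of $\O_X$ in $E^{(1)}$.

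Let $s$ be the coefficient of a bundle $E$ in $E^{(k)}$. Then $A_r:=\p_s\log\square_r$ equals $\Psi^j(\Gamma(E))/j$ if $k=rj$, and is zero if $r\nmid k$. Let $V_s$ be the vector field $\dot\uu_r=[A_r\uu_r]_+$ on the space of inputs, and put
\[ \nabla_s:=\p_s-V_s .\]
The maps $[A_r\,\cdot\,]_+$ are induced by multiplications on $\K/\K_-$, and do not depend on the parameters. Hence the operators $\nabla_s$ commute. Next,
\[ \nabla_s(\square_r\uu_r)=\square_r[A_r\uu_r]_-\in\K_- .\]
It follows that $\nabla_s\t'=0$. Since $\K_\pm$ are isotropic, it also follows that
\begin{equation}\label{W}
\nabla_sW_1=\tfrac12\,\Omega\big(\square_1\uu_1,\square_1[A_1\uu_1]_-\big)=\tfrac12\,\Omega_1^{\E}(\uu_1,A_1\uu_1).
\end{equation}
By induction on the order in the parameters, a function killed by all $\nabla_s$ is determined by its value at $\E=0$.

\medskip

{\bf Stable terms.} Give $\t_r$ the degree $r$. We claim that {\em the term of degree $n$ at $Q^d$ in $\nabla_s\F_g^{\E}$ vanishes whenever $(g,n,d)$ is stable.}

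The derivative $\p_s$ inserts $\Psi^k(E_{g,n,d})/k$. By (c), differentiation in $\t_r$ along an untwisted input $e$ turns $\lan\t;\Theta^{\E}\ran$ into $\frac1r\lan\t,e;\Theta^{\E}\ran_r$.

Let $k>0$. Then $[A_r\vv]_+$ is the untwisted input $E$ for $r=k$, and is zero otherwise, because $(1-q)/(1-q^j)\in\K_-$ for $j>1$. So the claim is Proposition 1 with $F=E$, divided by $k$.

Let $k=-\kappa<0$. Serre duality and the residue sequence give
\[ (\pi_*E)^*=-\pi_*E^*+P,\qquad P:=\pi_*(E^*-E^*\otimes\omega)+\bigoplus_iE_0^*(x_i),\]
equivariantly. Thus $\p_s$ inserts $\Psi^\kappa(\pi_*E^*)/\kappa-\Psi^\kappa(P)/\kappa$. On the other hand, for $rj=\kappa$ we have by (\ref{sym})
\[ A_r=\Psi^j(\Gamma(E^*))/j-\Psi^j(E_0^*)/j .\]
The first summands match by the previous case. It remains to see that inserting $\Psi^\kappa(P)/\kappa$ has the effect of the vector field $\dot\uu_r=\Psi^j(E_0^*)\,\uu_r/j$. The part of this field coming from $\vv$ is accounted for by Proposition 2. For the part coming from $\t_r$, expand $(\bigoplus_iE_0^*(x_i))^{\otimes\kappa}$ and keep the fixed summands, as in the proof of Proposition 1. This shows that $\Psi^\kappa(\bigoplus_iE_0^*(x_i))$ acts as $\sum_{rj=\kappa}r\,\p_r(\Psi^j(E_0^*))$, as required.

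\medskip

{\bf Positive genus.} For $g\geq2$ all terms are stable. So $\F_g^{\E}(\t)$ and $\F_g(\t')$ are both killed by all $\nabla_s$, and they agree at $\E=0$.

For $g=1$ put $\G=\F_1^{\E}(\t)-\F_1(\t')$. Then $\nabla_s\G$ does not depend on $\t$ or $Q$. By induction on the order in the parameters, neither does $\G$. Setting $\t=0$ and $Q=0$ gives $\G=-c$.

\medskip

{\bf Genus zero.} Put $\G=\F_0^{\E}+\sigma^{\E}-W_1$. It suffices to show that all $\nabla_s\G=0$, since then $\G=\F_0(\t')+\sigma(\t_2')$.

Start with $s=s_0$. Here $A_1=1/(1-q)$, the other $A_r$ vanish, and $[A_1\vv]_+=\1$. Since $\pi_*\O=1$ in genus $0$, each of $\F_0^{\E}$, $\sigma^{\E}$ and $\Omega_1^{\E}$ depends on $s_0$ only through the factor $e^{s_0}$. The unstable terms of $V_{s_0}\F_0^{\E}$ come from $X_{0,3,0}$, with the input $\1$ at the third marking. They are $\frac12\lan\t_1,\t_1,\1;\Theta^{\E}\ran+\sigma^{\E}$. As $\nabla_{s_0}\sigma^{\E}=\sigma^{\E}$, we get
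\[ \nabla_{s_0}(\F_0^{\E}+\sigma^{\E})=-\tfrac12\lan\t_1,\t_1,\1;\Theta^{\E}\ran .\]
The part of $X_{0,3,0}$ with untwisted third marking is $IX$. Over $I_mX$ the curve is $[\PP^1/\mu_m]$, mapping to $X$ through $B\mu_m$. There are no obstructions, $E_{0,3,0}=E_0$, and inputs $f,g$ at the first two markings evaluate to $\iota^*f(1)$ and $g(1)$. By the residue theorem,
\[ \lan f,g,\1;\Theta^{\E}\ran=\chi\big(IX;\iota^*f(1)\,g(1)\,\Delta_1\big)=-\Omega_1^{\E}\Big(f,\frac{g}{1-q}\Big).\]
Since $\uu_1(1)=\t_1(1)$, formula (\ref{W}) now gives $\nabla_{s_0}\G=0$.

For any other $s$, consider
\[ \R:=\nabla_s\G=\nabla_s(\F_0^{\E}+\sigma^{\E})-\tfrac12\,\Omega_1^{\E}(\uu_1,A_1\uu_1).\]
Its stable terms vanish, so it is a polynomial of degree at most $2$ in the inputs. Its coefficients in the parameters are given by continuous forms, and it depends on $s_0$ only through the factor $e^{s_0}$. From $\nabla_{s_0}\R=\nabla_s\nabla_{s_0}\G=0$ we obtain
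\[ V_{s_0}\R=\R .\]
The field $V_{s_0}$ is the sum of a constant field, which lowers the degree in $\t_1$, and the linear field $N:\dot\t_1=[\t_1/(1-q)]_+$. If $\R\neq0$, its part $\R'$ of highest degree in $\t_1$ satisfies $\R'=N\R'$, and so $\R'=N^p\R'$ for all $p$. But $t\mapsto[t/(1-q)]_+$ preserves polynomial inputs and lowers their top exponent by at least $1$. So on any given polynomial input, $N^p\R'$ vanishes for large $p$. By continuity $\R'=0$, a contradiction. Thus $\R=0$. \qed

\section{Proof of Theorem 2}

(i) Choose a logarithm of each $f_\zeta$. We will construct a function $\phi$, holomorphic for $|x|<1$ and with $\phi(0)=0$, such that each derivative $\phi^{(j)}(\ep\zeta)$ tends to $(\log f_\zeta)^{(j)}(\zeta)$ as $\ep\uparrow1$. Then $\phi_\ep(x)=\phi(\ep x)$ is the required expansion.

List all pairs $(\zeta,j)$ with $j\geq0$ as $(\zeta_n,j_n)$, $n=1,2,\dots$, so that $(\zeta,j)$ precedes $(\zeta,j+1)$. Define inductively
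\[ P_n(x)=a_n\,x\,\Big(\frac{1+x/\zeta_n}{2}\Big)^{N_n}\prod_{i<n}(x-\zeta_i).\]
The product vanishes at $\zeta_n$ to order exactly $j_n$, and at $\zeta_i$ to order greater than $j_i$ for $i<n$. So $P_n^{(j_i)}(\zeta_i)=0$ for $i<n$, while $P_n^{(j_n)}(\zeta_n)/a_n$ is non-zero and independent of $N_n$. Choose $a_n$ so that $(P_1+\dots+P_n)^{(j_n)}(\zeta_n)$ has the prescribed value.

Now take $N_n$ so large that $|P_n|\leq2^{-n}$ for $|x|\leq1-1/n$, and $|P_n^{(j_i)}|\leq2^{-n}$ on the radius $[0,\zeta_i]$ for all $i<n$. This is possible. On the smaller disk, and on radii with $\zeta_i\neq\zeta_n$, these quantities decay exponentially in $N_n$. If $\zeta_i=\zeta_n$, then $j_i<j_n$. On this radius put $u=1-x/\zeta_n$. Then $P_n$ is a fixed polynomial times $u^{j_n}(1-u/2)^{N_n}$, and its $j_i$th derivative is $O(N_n^{j_i-j_n})$ uniformly for $0\leq u\leq1$.

The series $\phi=\sum P_n$ converges locally uniformly in the disk, and its $j_i$th derivative converges uniformly on the radius $[0,\zeta_i]$. This proves (i).

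\medskip

(ii) Fix a correlator, and consider $V=E_{g,n,d}$ on $\M=[X_{g,n,d}/\lan h\ran]$. Pass to a tower of flag bundles on which $V=\sum\pm L_i$; the pull-back on $G_0$ is injective. By Lemma 1, there are $N$ and $p$ with $(1-L_i^N)^p=0$ for all $i$. So the $L_i$ generate a finite-dimensional commutative algebra of operators, which contains all $\Psi^k(V)$. In this algebra,
\[ \sum_{k\neq0}\ep^{|k|}c_k\Psi^k(V)/k=\sum\pm\,\phi_\ep(L_i)\]
depends linearly on the first $p$ Taylor coefficients of $\phi_\ep$ at the $N$th roots of unity. These are holomorphic in $|\ep|<1$.

Hence the correlator twisted by $\prod e^{\pm\phi_\ep(L_i)}$ is holomorphic in $|\ep|<1$. Its Taylor series at $\ep=0$ is the formal correlator twisted by $\Theta^{\E}$. By Theorem 1, it is therefore the corresponding coefficient of the right-hand side.

Finally, $\prod f(L_i)^{\pm1}$ is a continuous function of finitely many Taylor coefficients of the invertible class $f$. So as $\ep\uparrow1$, our correlator tends to the one twisted by $f(V)$. \qed

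\end{document}
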